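\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\begin{document}
\begin{center}
{\large\bf On absorbing discs, and elliptic orbits as reversible cores.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Gonchenko and Turaev that, for a $C^r$-generic reversible diffeomorphism of a surface ($r=1,\dots,\infty$), each symmetric elliptic periodic orbit is a reversible core. In place of the bifurcation analysis of a degenerate resonance, we write down an absorbing disc explicitly. The proof is self-contained, apart from calculus and the theorems of Baire and Brouwer.
\end{abstract}

\section{Introduction}
{\em Elliptic orbits and noise.}
Near an elliptic point, a reversible map of the plane is hard to tell from an area-preserving one: in both cases the point is typically encircled by invariant KAM-curves \cite{Sevr}. A small noise reveals the difference. In the area-preserving case, an arbitrarily weak noise can carry an orbit across all these curves. A reversible map, however, can have barriers which a weak noise cannot cross in either direction.

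This is a manifestation of mixed dynamics, i.e., of the persistent entanglement of attractors and repellers that was found in \cite{GST97} and studied for reversible maps in \cite{LS04,DGGLS13}. Gonchenko, Lamb, Rios and Turaev \cite{GLRT14} showed that sinks and sources generically accumulate on the symmetric elliptic orbits of a two-dimensional reversible map. Gonchenko and Turaev \cite{GT17} then introduced the notion of a {\em reversible core}, a set which is at once an attractor and a repeller in the sense of Conley, Ruelle and Hurley \cite{Co78,Ru81,Hu}, and proved that generically all such orbits are reversible cores \cite[Theorem 3]{GT17}. Our purpose is to give a simpler proof of this theorem, in its full generality (Theorem 2 below). The results of \cite{GT17} on universal dynamics are independent of it and are not considered here.

\bigskip

{\em Impassable resonances.}
The main task is to enclose an elliptic point in a small absorbing domain by a small reversible perturbation. In \cite{GT17} the map is first made integrable near the point, with a non-zero twist. Then the point is made resonant, and a four-parameter family of flows that unfolds a degenerate resonance is inserted. The variables, the time and the parameters are rescaled, the limit system is integrated, and the absorbing domains are read off from the global behavior of its separatrices. Related resonances were studied afterwards in \cite{GKSS22,G24}; we know of no other proof of the theorem.

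\bigskip

{\em An explicit absorbing disc.}
We keep the reduction to an integrable map from \cite{GLRT14,GT17}, as well as the idea of \cite{GT17} that a ring of alternating sinks and sources forms a barrier. The bifurcation analysis, however, is not needed. Take any invariant circle $y=0$ on which the integrable map is a rotation $\theta\mapsto\theta+2\pi p/q$. The reversible flow
$$\dot\theta=\frac1q\cos q\theta,\qquad \dot y=-y\sin q\theta$$
crosses the curve $y=\delta\sin q\theta$ inwards at every point, because $\sin^2+\cos^2=1$. In a short fixed time it pushes this curve by a distance of order $\delta$, whereas the integrable map displaces the curve only by $O(\delta^2)$. So, for small $\delta$, the curve bounds a disc which is absorbing for their composition (Section \ref{disc}). The flow is closely related to \cite{GT17}: for one choice of parameters the limit system there is $\dot V=V\sin\varphi$, $\dot\varphi=V-\cos\varphi$, and we have dropped the twist term $V$ and reversed the time. The simplification comes from treating the twist as an error term along an explicit curve.

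The passage to generic maps also becomes shorter (Section \ref{gen}). An absorbing {\em disc} contains a fixed point, so a small absorbing disc near an isolated fixed point must surround it. Hence we do not have to follow the elliptic orbits under perturbation, or to remove degenerate periodic orbits beforehand.

\section{Reversible cores and reversible perturbations}\label{defs}

\subsection{Absorbing domains.}
Let $f$ be a homeomorphism of a surface $\mathcal M$ with a Riemannian metric. We use the terminology of \cite{GT17}. An {\em $\varepsilon$-orbit} is a finite sequence of points $x_l$ with $dist(f(x_l),x_{l+1})<\varepsilon$. A compact invariant set $P$ is a {\em CRH-attractor} if it is chain-transitive (any two of its points are joined by an $\varepsilon$-orbit in $P$, for each $\varepsilon>0$) and stable (the $\varepsilon$-orbits issuing from $P$ stay in any prescribed neighborhood of $P$ once $\varepsilon$ is small). It is a {\em reversible core} if, in addition, no point outside $P$ can be joined to $P$ by $\varepsilon$-orbits with arbitrarily small $\varepsilon$.

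By an {\em absorbing domain} we mean a relatively compact open set $U$ with $f(cl\,U)\subset U$, and by an {\em absorbing disc} a closed topological disc $D$ with $f(D)\subset int\,D$. As in \cite{GT17}, we use the following criterion:
\begin{itemize}
\item {\em if a periodic orbit has arbitrarily small neighborhoods $U$ absorbing for $f$, and arbitrarily small neighborhoods $V$ absorbing for $f^{-1}$, then it is a reversible core both for $f$ and for $f^{-1}$.}
\end{itemize}
Indeed, a periodic orbit is chain-transitive. The distance from $f(cl\,U)$ to $\mathcal M\setminus U$ is positive, and so is the distance from $f(\mathcal M\setminus V)$ to $cl\,V$. Thus, for small $\varepsilon$, the $\varepsilon$-orbits of $f$ can neither leave $U$ nor enter $V$. For $f^{-1}$, interchange $U$ and $V$.

\subsection{Reversible maps.}
Fix $r\in\{1,2,\dots,\infty\}$ and a $C^r$-involution $g$ of $\mathcal M$. We write compositions of maps as products. A diffeomorphism $f$ is {\em $g$-reversible} if $gfg=f^{-1}$, that is, if $fg$ is an involution. Let ${\cal R}^r_g$ be the space of such $C^r$-diffeomorphisms, with the topology of $C^r$-convergence on compact sets. It is the closed subset $\{(fg)^2=id\}$ of $C^r(\mathcal M,\mathcal M)$, hence a Baire space. A property is {\em generic} if it holds on a residual subset. A periodic orbit $P$ is {\em symmetric} if $gP=P$, and {\em elliptic} if its multipliers are $e^{\pm i\omega}$ with $0<\omega<\pi$. No assumptions on orientation will be needed.

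We perturb reversible maps by conjugating one of the two involutions, a method of Roberts and Quispel \cite{RQ92} (see also \cite{GGS}). Namely, if $T$ is reversible with respect to an involution $h$, then so is
$$T_\phi=\phi\,(Th)\,\phi^{-1}h,$$
for every diffeomorphism $\phi$. Clearly,
\begin{equation}\label{rules}
(T_\phi)_\psi=T_{\psi\phi},\qquad\mbox{and}\qquad T_\phi=\phi\,T\phi\quad\mbox{if $\phi$ is $h$-reversible}.
\end{equation}

\section{Absorbing discs near an elliptic fixed point}\label{disc}

We begin with fixed points; periodic orbits will be reduced to this case in the next Section.\\

\noindent{\bf Theorem 1.} {\em Let $x_0$ be an elliptic fixed point of $T\in{\cal R}^r_h$, with $hx_0=x_0$, and let $W$ be a relatively compact neighborhood of $x_0$. There exist $C^r$-diffeomorphisms $\phi$, supported in $W$ and arbitrarily $C^r$-close to the identity, such that $T_\phi$ has an absorbing disc in $W$.}\\

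{\em Proof.} Put $k=r$ if $r$ is finite, and fix an arbitrarily large integer $k$ if $r=\infty$. It suffices to find $\phi$ of class $C^r$ which is arbitrarily $C^k$-close to the identity. By (\ref{rules}), we may make several perturbations in succession, each time renaming $T_\phi$ as $T$.

\medskip

{\em Reduction to an integrable map.} This part is the classical reversible Birkhoff normal form (see \cite{Sevr}), combined with Bochner's averaging \cite{Bo}. We include the details for completeness.

Let $\lambda=e^{i\omega}$. Take a smooth complex-valued function $\zeta$ such that $\zeta=0$, $d\zeta\neq0$ and $d(\zeta\circ T)=\lambda\,d\zeta$ at $x_0$. Put $z=\zeta+(\zeta\circ h)^*$, where the star denotes complex conjugation. Since $hT=T^{-1}h$ and $|\lambda|=1$, we also have $d(z\circ T)=\lambda\,dz$ at $x_0$. Replacing $\zeta$ by $i\zeta$ if necessary, we get $dz\neq0$. Then $dz$ and $dz^*$ are independent, as they correspond to different eigenvalues. So $z$ is a local $C^r$-coordinate, in which
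$$h(z)=z^*,\qquad T(z)=\lambda z+o(|z|).$$

Let $\chi$ be a smooth function on the real line, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. For a small fixed $s>0$, the map $\phi(z)=ze^{i\eta\chi(|z|/s)}$ is $h$-reversible and tends to the identity as $\eta\to0$. The multiplier of $T_\phi=\phi\,T\phi$ is $\lambda e^{2i\eta}$. Thus, we may assume that $\lambda$ is not a root of unity.

We claim that, for each $n\leq k$, a polynomial change of coordinates which commutes with $h$ gives
\begin{equation}\label{nf}
T(z)=N(z)+o(|z|^n),\qquad N(z)=z\,e^{i\Omega(|z|^2)},
\end{equation}
where $\Omega$ is a real polynomial. This is true for $n=1$. If it is true for $n-1$, write
$$T(z)=N(z)+\lambda\sum_{a+b=n}c_{ab}\,z^a(z^*)^b+o(|z|^n),\qquad \mu_{ab}=\lambda^{a-b-1}.$$
As $N$ is $h$-reversible, the terms of degree $n$ in the identity $ThTh=id$ give $c_{ab}^*=-c_{ab}/\mu_{ab}$. For $a\neq b+1$ we have $\mu_{ab}\neq1$, and this relation says that $d_{ab}=c_{ab}/(1-\mu_{ab})$ is real. So the passage to the coordinate $z+\sum_{a\neq b+1}d_{ab}z^a(z^*)^b$ commutes with $h$, and it replaces these $c_{ab}$ by $c_{ab}+(\mu_{ab}-1)d_{ab}=0$. For $a=b+1$ the relation says that $c_{ab}=i\gamma$ with real $\gamma$, and this term is absorbed by adding $\gamma|z|^{2b}$ to $\Omega(|z|^2)$. The claim follows.

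Take $n=k$. We may assume that $\Omega$ {\em is not constant}, since adding $|z|^{2k}$ to $\Omega(|z|^2)$ does not affect (\ref{nf}).

To remove the remainder in (\ref{nf}), consider $S_T=id+T^{-1}$ and $S_N=id+N^{-1}$. These are local diffeomorphisms at zero, because $\lambda\neq-1$. As $h$ is real-linear, $S_T\,Th=Th+h=h\,S_T$, and likewise $S_N\,Nh=h\,S_N$. Hence $\psi=S_N^{-1}S_T$ satisfies $\psi\,(Th)\,\psi^{-1}=Nh$ near zero. By (\ref{nf}), the derivatives of $\psi-id$ of order $l\leq k$ are $o(|z|^{k-l})$. Therefore, by the Leibniz rule,
$$\phi(z)=z+\chi(|z|/s)\,(\psi(z)-z)$$
tends to the identity in $C^k$ as $s\to0$. For small $s$ it is a $C^r$-diffeomorphism supported in $W$, and $T_\phi=N$ near zero. So we may assume that $T=N$ in a disc $\{|z|<R\}\subset W$.

\medskip

{\em The absorbing disc.} Since $\Omega$ is a non-constant polynomial, there is $\rho\in(0,R)$ such that $\Omega(\rho^2)=2\pi p/q$, with integers $p$ and $q\geq1$. Put $z=(\rho+y)e^{i\theta}$. Then
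\begin{equation}\label{twist}
h:(\theta,y)\mapsto(-\theta,y),\qquad N:(\theta,y)\mapsto\Big(\theta+\frac{2\pi p}{q}+O(y),\;y\Big).
\end{equation}
Take the vector field
\begin{equation}\label{field}
\dot\theta=\frac1q\cos q\theta,\qquad \dot y=-y\sin q\theta,
\end{equation}
multiply it by $\chi(y/s)$ with a fixed positive $s<\min(\rho,R-\rho)$, and let $\phi$ be the time-$t$ map of the resulting field. The involution $h$ takes this field to its negative, so $\phi$ is $h$-reversible and $T_\phi=\phi N\phi$ for $|z|<R$. Fix $t\in(0,1)$ so small that $\phi$ is as close to the identity as required.

Now let $\delta>0$ be small, and consider the nested discs
$$D_c=\{|z|\leq\rho+\delta(\sin q\theta-c)\},\qquad 0\leq c\leq 1/2.$$
The boundary of $D_c$ is the level $L=-c$ of the function $L=y/\delta-\sin q\theta$. For small $\delta$ all these curves lie in the annulus where $\chi(y/s)=1$, and on them (\ref{field}) gives
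$$\dot L=-(L+\sin q\theta)\sin q\theta-\cos^2q\theta=-1-L\sin q\theta\leq-\frac12.$$
Consequently,
\begin{equation}\label{in1}
\phi(D_0)\subset D_{t/2}.
\end{equation}
On the other hand, for small $\delta$,
\begin{equation}\label{in2}
N(D_{t/2})\subset D_0.
\end{equation}
Indeed, the round disc $\{y<-\delta\}$ is $N$-invariant and lies in $D_0$. At the remaining points of $D_{t/2}$ we have $|y|\leq\delta$. There, by (\ref{twist}), the map $N$ changes $L$ by at most $C\delta$, with $C$ independent of $\delta$, and it is enough to have $C\delta<t/2$.

By (\ref{in1}) and (\ref{in2}), $\;\phi N\phi(D_0)\subset D_{t/2}\subset int\,D_0$. $\square$\\

\noindent{\bf Remark.} The points $y=0$, $\sin q\theta=\pm1$ are fixed by $T_\phi^q$, and both their multipliers equal $e^{\mp2qt}$. Thus, sinks and sources alternate on the circle $|z|=\rho$, and the boundary of $D_0$ passes outside the sinks and inside the sources.

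\section{Generic elliptic orbits are reversible cores}\label{gen}

We can now prove the theorem of Gonchenko and Turaev. We use a standard form of the Baire argument (cf.\ \cite{GLRT14}), based on the fact that the boundary of an open set is closed and nowhere dense.\\

\noindent{\bf Theorem 2.} {\em For each $r=1,\dots,\infty$ there is a residual set ${\cal R}^*\subset{\cal R}^r_g$ such that every symmetric elliptic periodic orbit of every $f\in{\cal R}^*$ is a reversible core.}\\

{\em Proof.} Fix a countable base of relatively compact open sets in $\mathcal M$. For a set $B$ from this base and $m\geq1$, let ${\cal A}_{m,B}$ consist of those $f\in{\cal R}^r_g$ for which $f^m$ has an absorbing disc in $B$. These sets are open, so
$${\cal R}^*={\cal R}^r_g\setminus\bigcup_{m,B}\partial{\cal A}_{m,B}$$
is residual.

Let $f\in{\cal R}^*$, let $P$ be a symmetric elliptic orbit of $f$ of least period $m$, and let $x_0\in P$. Then $gx_0=f^jx_0$ for some $0\leq j<m$. The map $h=f^{-j}g=gf^j$ is an involution which fixes $x_0$, and $T=f^m$ is $h$-reversible. Since $1$ is not a multiplier, $x_0$ is the only fixed point of $T$ in every sufficiently small base set $B\ni x_0$. Take any such $B$.

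Choose an $h$-invariant neighborhood $W\subset B$ of $x_0$ such that the sets $W,fW,\dots,f^{m-1}W$ are disjoint, and take $\phi$ from Theorem 1. The map
$$\tilde f=\phi\,(fg)\,\phi^{-1}g=\phi\,f\,(g\phi^{-1}g)$$
belongs to ${\cal R}^r_g$ and is arbitrarily close to $f$. The factor $\phi$ is supported in $W$, and the factor $g\phi^{-1}g$ in $gW=f^jW$. So, during $m$ iterations of a point of $W$, each of them can act only once, and
$$\tilde f^m=\phi\,f^{m-j}(g\phi^{-1}g)f^j=\phi\,Th\,\phi^{-1}h=T_\phi\qquad\mbox{on } W.$$
Thus $\tilde f\in{\cal A}_{m,B}$, and $f$ lies in the closure of ${\cal A}_{m,B}$. As $f$ is not on the boundary of this set, $f\in{\cal A}_{m,B}$. In other words, the unperturbed map $T$ has an absorbing disc $D\subset B$. By Brouwer's theorem, $T$ has a fixed point in $D$. This point lies in $T(D)\subset int\,D$, and it can only be $x_0$.

Put $U_m=int\,D$. For $l=m-1,\dots,1$ in turn, choose a small open neighborhood $U_l$ of $f^l(D)$ such that $f(cl\,U_l)\subset U_{l+1}$. Then $U=U_1\cup\dots\cup U_m$ contains $P$ and is absorbing for $f$. By reversibility, $V=gU$ contains $gP=P$ and is absorbing for $f^{-1}$. Since $B$ can be taken arbitrarily small, so can the neighborhoods $U$ and $V$ of $P$. By the criterion of Section \ref{defs}, the orbit $P$ is a reversible core. $\square$

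\end{document}
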